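\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\title{Blossoming trees as shortest-path trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Albenque and
Poulalhon that a plane map with a minimal accessible orientation opens
into a unique blossoming tree. The edges are weighted so that the
weight of a cycle is the signed number of faces it encloses. The
required tree is then the tree of shortest paths to the root. The
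argument needs no induction on the map, allows the root to lie
anywhere, and covers fractional orientations with no extra work.

The same point of view gives a linear-time opening algorithm for all
such maps, where the original generic algorithm is quadratic.
\end{abstract}

\section*{Introduction}

Many of the formulas found by Tutte~\cite{Tut63} and his successors
for planar maps can be explained by cutting the edges of a map until
only a tree remains. The cut edges leave dangling half-edges, from
which the map can be rebuilt. Such \emph{blossoming trees} were used by
Schaeffer~\cite{Sch97} for Eulerian maps, and later for many other
families, including simple triangulations~\cite{PS06}. In each case
the main task is to show that there is exactly one correct way to cut.

Orientations provide a common language for this task.
Bernardi~\cite{Ber07} proved that the spanning trees of a map rooted in
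its outer face correspond to its minimal accessible orientations.
Albenque and Poulalhon~\cite[Theorem~2.3]{AP15} allowed the root to be
any vertex and the orientation to be fractional. Together with
Felsner's theory of $\alpha$-orientations~\cite{Fel04}, their theorem
gives a general method for producing bijections, which has recently
been applied to bipartite maps and the Ising model~\cite{AMT25}. They
prove it by induction on the number of faces. A removable outer edge is
located by studying a directed cut, and uniqueness comes from a
separate topological argument on how the paths of one tree can wrap
around another.

For ordinary (non-fractional) orientations there is a second route.
Yuen~\cite{Yue17} showed that the planar bijections of Bernardi are
governed by a linear functional on cycles. The theorem can then be
deduced from a general bijection of Backman, Baker and
Yuen~\cite{BBY19}, which is proved with zonotopal subdivisions and
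inverted by linear programming. Ding~\cite{Din21} later gave a
combinatorial proof of that bijection, which establishes injectivity
and obtains surjectivity from Gioan's enumeration of cycle--cocycle
reversal classes.

\bigbreak

The purpose of this article is to give a direct proof of the full
theorem. Weight the edges so that each cycle has weight equal to its
signed area. An orientation is then minimal when it has no negative
cycle, and accessible when every vertex is at finite distance from the
root. The condition imposed on the tree is that no edge outside it
offers a shortcut. So the tree is a shortest-path tree, and it is
unique because no cycle has area zero. The Jordan curve theorem is the
only topological input.

Both ingredients are known. Area weights go back at least to Park and
Phillips~\cite{PP93}. Tewari and Vinodchandran~\cite{TV12}, and
Erickson, Fox and Lkhamsuren~\cite{EFL18}, used them to make shortest
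paths unique, and the latter authors observed that they select leftmost
paths. Reweighting by a potential is the standard way of certifying
shortest paths, see~\cite[Chapter~8]{Sch03}. Our contribution is to
observe that these two tools suffice for the opening theorem. We have
not found this proof in the literature, and it uses no result from the
works cited above.

The proof also has an algorithmic consequence. In~\cite{AP15}, the
opening takes quadratic time in general, and linear time when the root
is in the outer face or, by a dedicated algorithm, for $d$-angulations
of girth~$d$. We obtain linear time in all cases.

\paragraph{Outline} Section~\ref{sec:def} fixes the terminology. The
opening theorem is proved in Section~\ref{sub:open}, and the bijection
with blossoming trees is derived in Section~\ref{sub:bij}.
Section~\ref{sec:algo}, on which these proofs do not depend, describes
the algorithm.

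\section{Plane maps and their orientations}\label{sec:def}

\subsection{Darts and cycles}

A \emph{plane map} is a finite connected graph drawn in the plane
without crossings. Loops and multiple edges are allowed. The unbounded
face is the \emph{outer} face and the others are \emph{inner}. Our maps
have a \emph{root vertex} $r$, which need not touch the outer face.

Each edge, even a loop, can be traversed in two directions, called its
\emph{darts}. A dart $a$ has a tail $a^-$, a head $a^+$ and a reverse
$\bar a$. A \emph{walk} is a possibly empty sequence of darts, each
starting where the previous one ends. A \emph{cycle} is a nonempty
closed walk that repeats no edge, and no vertex apart from returning to
its start. In particular $a\bar a$ is not a cycle. By the Jordan curve
theorem, a cycle encloses a nonempty set of inner faces. It is
\emph{clockwise} if the enclosed region is on its right, and
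\emph{counterclockwise} otherwise.

If $\T$ is a spanning tree and $a$ is a dart of an edge outside $\T$,
the \emph{fundamental cycle} of $a$ consists of $a$ followed by the
path of $\T$ from $a^+$ to $a^-$.

A \emph{dual path} moves from face to face by crossing edges. In other
words, it is a path of the dual map, which is a connected graph.

\subsection{Ordinary and fractional orientations}

We call \emph{orientation} any set $O$ of darts that contains at least
one dart of each edge. An edge is \emph{saturated} if exactly one of
its darts is in $O$. Its left and right sides are then those of this
dart. A walk is \emph{oriented} if all its darts are in~$O$. The
orientation is \emph{minimal} if no counterclockwise cycle is oriented,
and \emph{accessible} if there is an oriented walk from every vertex
to~$r$.

An ordinary orientation is one in which all edges are saturated. In a
\emph{$k$-fractional} orientation, each edge divides $k$ units between
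its two darts, and we take for $O$ the set of darts with a positive
share. The notions above then agree with those of~\cite{AP15}, and the
values of the shares play no further role.

\section{From minimal orientations to blossoming trees}\label{sec:main}

\subsection{Stems and closure}

A \emph{blossoming tree} is a plane tree whose corners carry sequences
of dangling half-edges, called \emph{stems}, each of which is
\emph{opening} or \emph{closing}. We require the two kinds to be
equally numerous. The \emph{contour} is the clockwise tour of the outer
face, made with that face on the left.

Suppose that an opening stem is followed in the contour by a closing
stem, with no other stem in between. A \emph{local closure} joins them
into a saturated edge, directed from the opening stem to the closing
one, with a new inner face on its right and the outer face on its left.
Repeating this until no stem is left gives a plane map, the
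\emph{closure} of the tree. The order of the operations does not
matter, since the stems are paired like cyclically arranged
parentheses.

To invert the closure one has to decide which edges to cut. The
following definition describes the right choice.

\begin{defn}\label{def:tcp}
Let $M$ be a rooted plane map with an orientation $O$. A partition
$(\T,\C)$ of its edges is a \emph{tree-and-closure partition} if:
\begin{itemize}
\item $\T$ is a spanning tree, in which the path from each vertex to
  $r$ is oriented;
\item each edge of $\C$ is saturated, and its dart in $O$ has a
  clockwise fundamental cycle.
\end{itemize}
\end{defn}

\subsection{Opening along shortest paths}\label{sub:open}

\begin{thm}[Albenque and Poulalhon~\cite{AP15}]\label{thm:open}
Let $M$ be a plane map rooted at any vertex~$r$, and let $O$ be a
minimal accessible orientation of $M$, ordinary or fractional. Then $M$
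has exactly one tree-and-closure partition.
\end{thm}

The embedding enters the proof only through the next lemma
(see~\cite{PP93,EFL18}). The \emph{weight} of a walk is the sum of the
weights of its darts.

\begin{lem}\label{lem:area}
The darts of a plane map can be given integer weights $w$, with
$w(\bar a)=-w(a)$, so that clockwise cycles have positive weight and
counterclockwise cycles have negative weight.
\end{lem}

\begin{proof}
From each inner face, choose a dual path to the outer face. Let $w(a)$
be the number of times these paths cross $a$ from right to left, minus
the number of times they cross it from left to right. Along a clockwise
cycle, this counts exits from the enclosed region minus entries into
it. A path contributes $1$ if it starts inside and $0$ otherwise, so
the weight of the cycle is the number of faces it encloses. Reversing
the cycle changes the sign.
\end{proof}

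\begin{proof}[Proof of Theorem~\ref{thm:open}]
Fix such weights $w$. For a function $h$ on the vertices with $h(r)=0$,
put
\[
w_h(a)=w(a)+h(a^+)-h(a^-),
\]
and call an edge \emph{$h$-tight} if $w_h$ vanishes on its darts. We
have $w_h(\bar a)=-w_h(a)$, and by telescoping
\begin{equation}\label{eq:tel}
w_h(\gamma)=w(\gamma),\qquad w_h(P)=w(P)-h(v)
\end{equation}
for every cycle $\gamma$ and every walk $P$ from a vertex $v$ to $r$.

\medskip\noindent\emph{Existence.}
If an oriented walk repeats a vertex, its shortest nonempty closed
subwalk is either an oriented cycle or of the form $a\bar a$. Since $O$
is minimal, this subwalk has nonnegative weight, and erasing it does
not increase the total. As $O$ is accessible and there are finitely
many simple paths, the minimum
\[
d(v)=\min\{w(P) : P \text{ is an oriented walk from } v \text{ to } r\}
\]
therefore exists, and $d(r)=0$. For $a\in O$ we have
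$d(a^-)\le w(a)+d(a^+)$, that is, $w_d(a)\ge0$. Let $\T$ be the set of
$d$-tight edges and $\C$ its complement.

A cycle in $\T$ would have weight $0$ by~\eqref{eq:tel}, so there is
none. An oriented walk $P$ achieving $d(v)$ has $w_d(P)=0$
by~\eqref{eq:tel}. All terms of this sum are nonnegative, so $P$ lies
in $\T$. Hence $\T$ is a spanning tree whose paths to $r$ are oriented.

Let $a\in O$ be a dart of an edge of $\C$, so that $w_d(a)>0$. Then
$w_d(\bar a)<0$, hence $\bar a\notin O$ and the edge is saturated.
By~\eqref{eq:tel}, the fundamental cycle of $a$ has weight $w_d(a)>0$,
so it is clockwise.

\medskip\noindent\emph{Uniqueness.}
Let $(\T',\C')$ be any tree-and-closure partition, and let $h(v)$ be
the weight of the path of $\T'$ from $v$ to $r$. The edges of $\T'$ are
$h$-tight. If $a\in O$ is a dart of an edge of $\C'$, then $w_h(a)$ is
thus the weight of its fundamental cycle, which is positive. So $\T'$
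is exactly the set of $h$-tight edges, and $w_h\ge0$ on $O$.
By~\eqref{eq:tel}, every oriented walk from $v$ to $r$ has weight at
least $h(v)$, and the path in $\T'$ is an oriented walk that achieves
this bound. Hence $h=d$ and $\T'=\T$.
\end{proof}

\begin{rem}\label{rem:converse}
The last paragraph also gives the converse. If an orientation has a
tree-and-closure partition, it is clearly accessible. Moreover
$w_h\ge0$ on $O$, so no oriented cycle has negative weight and $O$ is
minimal.
\end{rem}

\begin{ex*}
Take a clockwise triangle $x\to y\to z\to x$, place $r$ inside it, and
add the edges $x\to r$, $z\to r$ and $r\to y$. Let each dual path leave
through the nearest side of the triangle. The three sides get weight
$1$ and the other edges weight $0$. Then $d(x)=d(z)=0$ and $d(y)=1$,
and the tree consists of $x\to r$, $z\to r$ and $y\to z$. On the
remaining edges $x\to y$, $z\to x$ and $r\to y$, the values of $w_d$
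are $2$, $1$ and $1$. These are the numbers of faces enclosed by their
fundamental cycles.
\end{ex*}

\subsection{The bijection}\label{sub:bij}

We now translate Theorem~\ref{thm:open} into the bijection
of~\cite[Corollary~2.4]{AP15}. Recall the classical fact that the edges
outside a spanning tree of a plane map form a spanning tree of the dual
map. We root this dual tree at the outer face.

\begin{lem}\label{lem:dual}
Let $(\T,\C)$ be a tree-and-closure partition. In the dual tree formed
by $\C$, the path from any face to the outer face crosses each of its
edges from right to left.
\end{lem}

\begin{proof}
Suppose the path crosses $e\in\C$. It meets the fundamental cycle of
$e$ only there, since the rest of that cycle is in $\T$, and it ends
outside the cycle. So it crosses $e$ from the inside, which is the
right side because the cycle is clockwise.
\end{proof}

\begin{cor}\label{cor:bij}
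The closure is a bijection from vertex-rooted blossoming trees with an
accessible orientation to vertex-rooted plane maps with a minimal
accessible orientation.
\end{cor}

\begin{proof}
Let $M$ be the closure of a blossoming tree $\B$. When a local closure
creates an edge, the current outer face is on its left, so its
fundamental cycle is clockwise. The edges of $\B$ and the created edges
thus form a tree-and-closure partition of $M$. The orientation of $M$
is minimal and accessible by Remark~\ref{rem:converse}. By the
uniqueness in Theorem~\ref{thm:open}, $M$ determines $\B$.

Conversely, let $M$ have a minimal accessible orientation, with
partition $(\T,\C)$. Cut the edges of $\C$ by increasing depth in the
dual tree, each into an opening stem at its tail and a closing stem at
its head. By Lemma~\ref{lem:dual}, when an edge is about to be cut, the
face on its left is already part of the outer face. The face on its
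right is still an inner face of $M$ and contains no stem. Each cut is
therefore the reverse of a local closure, and we end with a blossoming
tree whose closure is $M$.
\end{proof}

The tree edges keep their shares in the fractional case. If stems are
counted as halves of saturated edges, the bijection preserves the
indegree and outdegree of each vertex.

\section{Opening in linear time}\label{sec:algo}

In this section $M$ is a rooted plane map with $n\ge1$ edges and a
minimal accessible orientation~$O$, and $(\T,\C)$ is its
tree-and-closure partition. The map is given by its outer face and the
cyclic order of the darts around each vertex. Operations on pointers
and on integers of size $O(n)$ have unit cost.

\begin{thm}\label{thm:linear}
The partition $(\T,\C)$ can be computed in time $O(n)$.
\end{thm}

We first recall the contour algorithm, which applies when $r$ touches
the outer face. We then reduce the general case to it by one
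shortest-path computation with weights $0$ and~$1$.

\subsection{Root on the outer face}

The following algorithm is known~\cite{PS06,Ber07}, see
also~\cite[Proposition~2.5]{AP15}. We include a justification that
covers fractional orientations.

\begin{prop}\label{prop:contour}
Given a corner of the outer face at $r$, the partition $(\T,\C)$ can be
computed in time $O(n)$.
\end{prop}

\begin{proof}
Follow the contour of the blossoming tree of $M$, starting from this
corner. An edge of $\T$ is first met at its end closer to $r$. The
corners that lie between an opening stem and its matching closing stem
all belong to inner faces of $M$. The starting corner is not one of
them, so an edge of $\C$ is first met at its opening stem.
Consequently, if an edge is first met as the dart $a$ leaving the
current vertex, it belongs to $\T$ if and only if $\bar a\in O$.

The tour can thus be made in $M$ without knowing $\T$ in advance.
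Classify each edge by this rule when it is first met. Walk along it if
it is in $\T$, and step over it otherwise. In both cases, continue with
the next dart in clockwise order around the current vertex. Each dart
is examined once.
\end{proof}

\subsection{Bringing the root to the outer face}

Suppose that $r$ does not touch the outer face, and let $f$ be a face
incident to $r$. By Lemma~\ref{lem:dual}, there is a simple dual path
from $f$ to the outer face that crosses only saturated edges, each from
right to left. Choose any such path. Define weights $c$ by counting
signed crossings as in Lemma~\ref{lem:area}, but for this one path
only. Then $c(a)\in\{0,1\}$ for all $a\in O$. A cycle that encloses $f$
has $c$-weight $1$ if it is clockwise and $-1$ if not, and every other
cycle has $c$-weight~$0$.

Let $g(v)$ be the least $c$-weight of an oriented walk from $v$ to $r$.
Let $M_0$ consist of the vertices of $M$ and the edges on which
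$c_g(a)=c(a)+g(a^+)-g(a^-)$ vanishes.

\begin{lem}\label{lem:reduce}
The graph $M_0$ contains $\T$, and $f$ is contained in its outer face.
\end{lem}

\begin{proof}
Let $h(v)$ be the $c$-weight of the path of $\T$ from $v$ to $r$. Then
$c_h$ vanishes on $\T$. It is nonnegative on the other darts of $O$,
because their fundamental cycles are clockwise. As in the proof of
uniqueness, it follows from~\eqref{eq:tel}, applied to $c$, that $h=g$.
Hence $M_0$ contains~$\T$.

By~\eqref{eq:tel} again, every cycle of $M_0$ has $c$-weight $0$, so
none encloses $f$. Since each inner face of a plane map is enclosed by
one of its cycles, $f$ lies in the outer face of $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Proposition~\ref{prop:contour}, we may assume that $r$ does not
touch the outer face. A search in the dual map finds the path from $f$
in time $O(n)$. Since $c$ takes only the values $0$ and $1$ on $O$, a
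backward breadth-first search from $r$ with a double-ended queue
computes $g$, and hence $M_0$, in time $O(n)$.

By Lemma~\ref{lem:reduce}, $M_0$ is a plane map containing $\T$. The
orientation it inherits is therefore minimal and accessible, and $\T$
is the tree of its tree-and-closure partition. By the same lemma, a
corner of $f$ at $r$ gives a corner of the outer face of $M_0$.
Applying Proposition~\ref{prop:contour} to $M_0$ yields $\T$, and $\C$
is its complement in $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT25}
M.~Albenque, L.~M\'enard and N.~Tokka.
Blossoming bijection for bipartite maps: a new approach via
orientations and applications to the Ising model.
arXiv:2511.03680, 2025.

\bibitem{AP15}
M.~Albenque and D.~Poulalhon.
A generic method for bijections between blossoming trees and planar
maps. \emph{Electron. J. Combin.}, 22(2):P2.38, 2015. arXiv:1305.1312.

\bibitem{BBY19}
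S.~Backman, M.~Baker and C.~H. Yuen.
Geometric bijections for regular matroids, zonotopes, and Ehrhart
theory. \emph{Forum Math. Sigma}, 7:e45, 2019. arXiv:1701.01051.

\bibitem{Ber07}
O.~Bernardi.
Bijective counting of tree-rooted maps and shuffles of parenthesis
systems. \emph{Electron. J. Combin.}, 14:R9, 2007.

\bibitem{Din21}
C.~Ding.
Geometric bijections between spanning subgraphs and orientations of a
graph. arXiv:2109.01930, 2021.

\bibitem{EFL18}
J.~Erickson, K.~Fox and L.~Lkhamsuren.
Holiest minimum-cost paths and flows in surface graphs.
In \emph{Proc. 50th ACM STOC}, 2018. arXiv:1804.01045.

\bibitem{Fel04}
S.~Felsner.
Lattice structures from planar graphs.
\emph{Electron. J. Combin.}, 11:R15, 2004.

\bibitem{PP93}
J.~K. Park and C.~A. Phillips.
Finding minimum-quotient cuts in planar graphs.
In \emph{Proc. 25th ACM STOC}, 1993.

\bibitem{PS06}
D.~Poulalhon and G.~Schaeffer.
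Optimal coding and sampling of triangulations.
\emph{Algorithmica}, 46:505--527, 2006.

\bibitem{Sch97}
G.~Schaeffer.
Bijective census and random generation of Eulerian planar maps with
prescribed vertex degrees. \emph{Electron. J. Combin.}, 4:R20, 1997.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{TV12}
R.~Tewari and N.~V. Vinodchandran.
Green's theorem and isolation in planar graphs.
\emph{Inform. and Comput.}, 215:1--7, 2012.

\bibitem{Tut63}
W.~T. Tutte.
A census of planar maps. \emph{Canad. J. Math.}, 15:249--271, 1963.

\bibitem{Yue17}
C.~H. Yuen.
Geometric bijections between spanning trees and break divisors.
\emph{J. Combin. Theory Ser. A}, 152:159--189, 2017. arXiv:1509.02963.

\end{thebibliography}
\end{document}
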